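\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opL}{\mathsf{L}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fin}{f_{\mathrm{in}}}
\newcommand{\step}[2]{\medskip\noindent\textbf{\# Step #1: #2.}\par\smallskip\noindent\ignorespaces}

\title{A short proof of exponential relaxation for fibre lay-down\\ on a moving conveyor belt}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of (Bouin et al., 2017): if the conveyor belt
is slow, the kinetic Fokker-Planck equation of fibre lay-down has a unique
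stationary state, which attracts solutions at an explicit exponential rate in a
weighted $L^2$-norm. In the frame of the belt, the perturbation is a small change
of the angular force, and the angular diffusion absorbs it in one energy estimate.
Together with a Lyapunov weight given by a closed formula, this carries the decay
known for a belt at rest (Dolbeault et al., 2013) over to the moving belt. No
hypocoercivity functional has to be perturbed and no compactness is used.
\end{abstract}

\noindent{\bf AMS Class. No:} 35B20, 35B40, 35B45, 35Q84

\section{Introduction}

Non-woven textiles are made by depositing long fibres on a conveyor belt through a
turbulent air stream. G\"otz et al.\ \cite{GKMW} proposed a two-dimensional
stochastic model of this process, and Bonilla et al.\ \cite{BGKMW} studied its
large-noise limit on a moving belt. For a belt at rest the equilibrium is explicit,
and Dolbeault, Klar, Mouhot and Schmeiser \cite{DKMS} proved exponential convergence
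to it by the hypocoercivity method of \cite{DMS}. Kolb, Savov and W\"ubker
\cite{KSW} obtained geometric ergodicity in total variation, without an explicit
rate. For a slowly moving belt, whose stationary state is not explicit, quantitative
convergence is due to Bouin, Hoffmann and Mouhot \cite{BHM}. The purpose of this
paper is to give a simpler proof of their theorem.

The model follows the lay-down point $x\in\RR^2$ and the angle $\alpha\in\Sone$ of
the fibre. With $\tau=(\cos\alpha,\sin\alpha)$ and $\tau^\bot=\partial_\alpha\tau$,
the density $f(t,x,\alpha)$ of this pair solves
\begin{equation}\label{kinetic}
 \partial_t f=\opL_\kappa f:=-(\tau+\kappa e_1)\cdot\nabla_x f
 +\partial_\alpha\big(\tau^\bot\cdot\nabla V\,f\big)+D\,\partial_{\alpha\alpha}f\,.
\end{equation}
Here $\kappa\in[0,1]$ is the speed of the belt, $e_1=(1,0)$ its direction, $D>0$ the
diffusivity and $V(x)$ the coiling potential. We make the assumptions of \cite{BHM}:
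\begin{itemize}
\item[] \textbf{(H1)} \textit{Regularity and symmetry}: $V\in C^2(\RR^2)$, and $V$
 is radial outside a ball.
\item[] \textbf{(H2)} \textit{Normalisation}: $\int_{\RR^2}e^{-V}\rd x=1$.
\item[] \textbf{(H3)} \textit{Poincar\'e inequality}: for some $\Lambda>0$,
 $\int|\nabla u|^2e^{-V}\rd x\ge\Lambda\int u^2e^{-V}\rd x$ whenever
 $u\in H^1(e^{-V}\rd x)$ and $\int ue^{-V}\rd x=0$.
\item[] \textbf{(H4)} \textit{Hessian bound}: $|\nabla^2V|\le c_1(1+|\nabla V|)$ for
 some $c_1>0$.
\item[] \textbf{(H5)} \textit{Behaviour at infinity}: $|\nabla V|/V\to0$ and
 $|\nabla^2V|/|\nabla V|\to0$ as $|x|\to\infty$.
\end{itemize}

\begin{remark}
We never use the symmetry in \textbf{(H1)}, and we use \textbf{(H5)} only when
$\nabla V$ is unbounded. The proof in \cite{BHM} treats the cases where $\nabla V$
is bounded or $|\nabla V|\to\infty$. Ours also covers unbounded gradients that do
not tend to infinity.
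\end{remark}

We now fix the functional setting. Let $\rd\nu=\rd x\,\rd\alpha/2\pi$ and
$p:=|\nabla V|$. As in \cite{BHM}, we work in $L^2(\rd\mu_\kappa)$, where
\[
 \rd\mu_\kappa=m\,\rd\nu\,,\qquad m:=e^V+\zeta\kappa\,g\,,\qquad
 \|f\|_\kappa^2:=\int f^2m\,\rd\nu\,,
\]
and $\zeta\ge1$ is a parameter. The mass $M_f:=\int f\,\rd\nu$ satisfies
$|M_f|\le\|f\|_0\le\|f\|_\kappa$ by \textbf{(H2)}. If $\nabla V$ is bounded, then
$g\equiv0$. Otherwise
\begin{equation}\label{weight}
 g:=\exp\big(\beta V+p\,\Gamma(Y)\big)\,,\qquad Y:=\tau\cdot\nabla V/p\,,
\end{equation}
with $p\,\Gamma(Y):=0$ where $p=0$. This form of weight comes from \cite{BHM}, who
adapted it from \cite{KSW}. We take
\begin{equation}\label{profile}
 \beta=\frac32\,,\qquad\Gamma(Y)=\frac{2+Y+bY^2}{2D}\,,\qquad
 b:=\min\Big\{\frac14\,,\ \frac1{32D}\liminf_{|x|\to\infty}p\Big\}\,.
\end{equation}
When $p\to\infty$, a different, piecewise choice of $\Gamma$ and another $\beta$ are
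made in \cite{BHM}. We recall them in Section~\ref{sec:weight}, and
\emph{everything below holds for either choice}.

Weights enter through the energy identity. A compactly supported solution of
$\partial_tf=\opL_\kappa f+\partial_\alpha J$ satisfies (see Lemma~\ref{lem:cauchy})
\begin{equation}\label{energy}
 \frac{\rd}{\rd t}\int f^2W\,\rd\nu=\int\Big(f^2\cL_\kappa W-2D|\partial_\alpha f|^2W
 -2J\,\partial_\alpha(fW)\Big)\rd\nu\,,
\end{equation}
where
\[
 \cL_\kappa W:=D\,\partial_{\alpha\alpha}W+(\tau+\kappa e_1)\cdot\nabla_xW
 -(\tau^\bot\cdot\nabla V)\,\partial_\alpha W-(\tau\cdot\nabla V)\,W\,.
\]
In particular $\cL_\kappa e^V=\kappa\,(e_1\cdot\nabla V)\,e^V$. We need two
properties of $g$.

\begin{proposition}\label{prop:weight}
Assume \textbf{(H1-2-3-4-5)}. There are constants $\kappa_1\in(0,1)$ and $c,K>0$,
depending only on $D$ and $V$, such that for $0\le\kappa\le\kappa_1$,
\begin{equation}\label{lyap}
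 \cL_\kappa g+c\,g+p\,e^V\le K\,e^V\qquad\text{a.e.}
\end{equation}
If $\nabla V$ is unbounded, then for each $k\ge0$ there is also a constant
$a_k=a_k(V)$ such that
\begin{equation}\label{growth}
 e^{V+kp}\le a_k\,g\,.
\end{equation}
\end{proposition}

Let $S_\kappa(t)$ be the solution operator of \eqref{kinetic}. Our starting point is
the decay for a belt at rest.

\begin{theorem}[Dolbeault et al.\ {\cite[Theorem 1]{DKMS}}]\label{thm:rest}
Assume \textbf{(H1-2-3-4)}. There is an explicit $\lambda_0=\lambda_0(D,V)>0$ such
that $\|S_0(t)h\|_0\le2e^{-\lambda_0t}\|h\|_0$ for all $t\ge0$ and all
$h\in L^2(\rd\mu_0)$ with $M_h=0$.
\end{theorem}

The proof in \cite{BHM} rests on the same input, since it quotes from \cite{DKMS}
the operator bounds that give Theorem~\ref{thm:rest}. To keep this paper
self-contained, we prove Theorem~\ref{thm:rest} in Appendix~\ref{sec:rest}. The main
result is the following form of \cite[Theorem 1.4]{BHM}.

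\begin{theorem}\label{thm:main}
Assume \textbf{(H1-2-3-4-5)}. There are explicit constants $\kappa_0\in(0,1)$ and
$\lambda,C>0$, depending only on $D$ and $V$, such that the following holds for all
$0<\kappa\le\kappa_0$ and $\zeta\ge1$. Equation \eqref{kinetic} has exactly one
stationary state $F_\kappa\in L^2(\rd\mu_\kappa)$ of unit mass, and $F_\kappa\ge0$.
For every $\fin\in L^2(\rd\mu_\kappa)$, the solution $f$ with $f(0)=\fin$ has
constant mass $M_f$ and satisfies
\begin{equation}\label{decay}
 \|f(t)-M_fF_\kappa\|_\kappa\le C\,e^{-\lambda t}\,\|\fin-M_fF_\kappa\|_\kappa\,,
 \qquad t\ge0\,.
\end{equation}
\end{theorem}

The obstacle is the term $\kappa e_1\cdot\nabla_xf$. It is a derivative in $x$,
whereas \eqref{energy} only dissipates derivatives in $\alpha$. In \cite{BHM} this is
overcome inside the modified entropy of \cite{DMS}: the auxiliary operator of that
method is composed with the perturbation on both sides, and the two compositions are
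bounded by elliptic regularity. The stationary state is then found in an invariant
convex set by a weak compactness argument. We know of no other proof of the theorem.
For related perturbative work on Langevin dynamics, see \cite{IOS}.

We remove the term instead. In the frame of the belt it disappears, and the potential
is translated by at most $\kappa T$ during a time $T$. The resulting error is the
$\alpha$-derivative of a small function, which the dissipation in \eqref{energy}
absorbs. Hence $S_\kappa(T)$ inherits the decay of $S_0(T)$ in the norm
$\|\cdot\|_0$, up to a small error. Inequality \eqref{lyap} upgrades this to a
contraction in $\|\cdot\|_\kappa$, and Banach's fixed point theorem finishes the
proof. The ingredients are classical. The frame of the belt appears in the derivation
of the model \cite[Section 2]{DKMS}, the error bound is an $L^2$ analogue of
Girsanov's estimate for a change of drift, and the combination of a Lyapunov
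inequality with closeness in a weaker norm follows the pattern of Keller and Liverani
\cite{KL}. Our contribution is to use them in place of the perturbed entropy. We also
observe that the quadratic profile \eqref{profile} makes the Lyapunov inequality a
one-line estimate.

Section~\ref{sec:contraction} contains the contraction estimate, and
Section~\ref{sec:weight} the proof of Proposition~\ref{prop:weight}. In
Section~\ref{sec:exuni} we construct the semigroup and prove Theorem~\ref{thm:main}.

\section{Contraction estimate}\label{sec:contraction}

Since \eqref{lyap} remains true when $c$ is decreased, we may assume
$c\le\lambda_0$. Put $q:=(1+c_1)e^{c_1}(1+p)$. There is a constant $A=A(V)\ge1$ with
\begin{equation}\label{defA}
 e^{V+2q}\le A\,(e^V+g)\,.
\end{equation}
This is clear if $\nabla V$ is bounded, and follows from \eqref{growth} otherwise.
We define
\begin{equation}\label{kappa0}
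 T:=\frac7c\,,\qquad
 \kappa_0:=\min\Big\{\kappa_1\,,\ \frac1{2KT}\,,\ \frac1{AT^2}\,,\ \frac D{32AT^3}\Big\}\,.
\end{equation}

\begin{proposition}\label{prop:contraction}
Assume \textbf{(H1-2-3-4-5)}, $\zeta\ge1$ and $0<\zeta\kappa\le\kappa_0$. If
$\fin\in L^2(\rd\mu_\kappa)$ has compact support and zero mass, then the solution $f$
of \eqref{kinetic} satisfies
\[
 \sup_{0\le t\le T}\|f(t)\|_\kappa\le\sqrt2\,\|\fin\|_\kappa\,,\qquad
 \|f(T)\|_\kappa\le\tfrac12\,\|\fin\|_\kappa\,.
\]
\end{proposition}

\subsection{Proof of Proposition \ref{prop:contraction}}

Write $N(t):=\|f(t)\|_\kappa^2$ and normalise $N(0)=1$. All functions below have
compact support by Lemma~\ref{lem:cauchy}, so \eqref{energy} applies to them.

\step{1}{The Lyapunov inequality}
By \eqref{lyap} and $\zeta\ge1$,
\[
 \cL_\kappa m\le\zeta\kappa\,(p\,e^V+\cL_\kappa g)\le\zeta\kappa\,(Ke^V-c\,g)
 =-c\,m+(c+\zeta\kappa K)\,e^V\,.
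\]
Thus \eqref{energy} with $W=m$ and $J=0$ gives
\begin{equation}\label{drift}
 N'\le-cN+(c+\zeta\kappa K)\,\|f\|_0^2\le\zeta\kappa K\,N\,.
\end{equation}
Since $\zeta\kappa KT\le1/2$, we have $N\le2$ on $[0,T]$, which is the first claim.

\step{2}{Translating the potential}
Let $y\in\RR^2$ with $|y|\le\kappa T$. Then $|y|\le1$, because $\kappa\le1$ and
$\kappa T^2\le1$. By \textbf{(H4)} and Gr\"onwall's lemma,
$1+p\le e^{c_1}(1+p(x))$ on the segment from $x$ to $x+y$. Hence
\[
 |V(x+y)-V(x)|+|\nabla V(x+y)-\nabla V(x)|\le z:=|y|\,q(x)\,.
\]
Using $q^2\le e^q$, \eqref{defA} and $\kappa(e^V+g)\le m$, we get
\[
 z^2e^z\,e^{V}\le\kappa^2T^2e^{V+2q}\le A\kappa T^2\,m\le m
\]
at the point $(x,\alpha)$. As $e^z\le3+z^2e^z$, it follows that
\begin{equation}\label{shift}
 e^{V(x+y)}\le4\,m(x,\alpha)\,,\qquad
 |\nabla V(x+y)-\nabla V(x)|^2\,e^{V(x+y)}\le A\kappa T^2\,m(x,\alpha)\,.
\end{equation}

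\step{3}{Comparison with the belt at rest}
Fix $t\in[0,T]$. We pass to the frame of the belt that agrees with the original frame
at time $t$: for $0\le s\le t$, let
\[
 y_s:=\kappa\,(t-s)\,e_1\,,\qquad\tilde f(s,x,\alpha):=f(s,x-y_s,\alpha)\,.
\]
Then $\tilde f(t)=f(t)$, and
\[
 \partial_s\tilde f=\opL_0\tilde f+\partial_\alpha J\,,\qquad
 J:=\tau^\bot\cdot\big(\nabla V(x-y_s)-\nabla V(x)\big)\,\tilde f\,.
\]
After the substitution $x\mapsto x+y_s$, the bounds \eqref{shift} and $N\le2$ give
\[
 \|\tilde f(0)\|_0\le2\,,\qquad\|J(s)\|_0^2\le2A\kappa T^2\,.
\]
The difference $w(s):=\tilde f(s)-S_0(s)\tilde f(0)$ solves
$\partial_sw=\opL_0w+\partial_\alpha J$ with $w(0)=0$. Since $\cL_0e^V=0$, identity
\eqref{energy} yields
\[
 \frac{\rd}{\rd s}\|w\|_0^2\le-2D\|\partial_\alpha w\|_0^2
 +2\|J\|_0\|\partial_\alpha w\|_0\le\frac{\|J\|_0^2}{2D}\,,
 \qquad\text{so}\qquad\|w(t)\|_0^2\le\frac{A\kappa T^3}D\,.
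\]
Translations preserve mass, so Theorem~\ref{thm:rest} applies to $\tilde f(0)$.
Therefore
\begin{equation}\label{weak}
 \|f(t)\|_0^2\le2\|S_0(t)\tilde f(0)\|_0^2+2\|w(t)\|_0^2
 \le32\,e^{-2\lambda_0t}+\frac{2A\kappa T^3}D\le32\,e^{-2ct}+\frac1{16}\,.
\end{equation}

\step{4}{Conclusion}
Insert \eqref{weak} into the first inequality of \eqref{drift}, and note that
$\zeta\kappa K\le1/(2T)\le c$. This gives $N'\le-cN+64c\,e^{-2ct}+c/8$ on $[0,T]$.
Hence
\[
 N(T)\le65\,e^{-cT}+\tfrac18=65\,e^{-7}+\tfrac18\le\tfrac14\,.\tag*{$\square$}
\]

\section{The weight $g$}\label{sec:weight}

If $\nabla V$ is bounded, then $g\equiv0$ and \eqref{lyap} holds with
$K=\|\nabla V\|_\infty$ and any $c$. In this section we therefore assume that
$\nabla V$ is unbounded.

\subsection{Proof of Proposition \ref{prop:weight}}

\step{1}{The potential at infinity}
We first check that $\liminf_{|x|\to\infty}p>0$, so that $b>0$. (This is only needed
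when $p\not\to\infty$.) Suppose that $p(x_n)\to0$ with $|x_n|\to\infty$. By
\textbf{(H5)} and Gr\"onwall's lemma, $V(x_n+\cdot)-V(x_n)\to0$ locally uniformly.
Let $\chi\in C_c^\infty(\RR^2)$ and $\chi_n:=\chi(\cdot-x_n)$. By Cauchy-Schwarz and
\textbf{(H2)}, $(\int\chi_ne^{-V})^2=o(1)\int\chi_n^2e^{-V}$. Apply \textbf{(H3)} to
$\chi_n$ minus its mean, multiply by $e^{V(x_n)}$ and let $n\to\infty$. We obtain
$\Lambda\int\chi^2\le\int|\nabla\chi|^2$ for every $\chi$, which fails under
dilation.

Thus $p\ge16Db>0$ outside a ball. Then \textbf{(H5)} forces $|V|\to\infty$, and
\textbf{(H2)} forces $V\to+\infty$. Both choices of weight have $\Gamma>0$ and
$3/2\le\beta\le2$, and $p=o(V)$. So
\begin{equation}\label{ratio}
 e^{V+kp}/g\le e^{kp-(\beta-1)V}\to0\qquad\text{as }|x|\to\infty\,,
\end{equation}
uniformly in $\beta$. This proves \eqref{growth}.

\step{2}{Computing $\cL_\kappa g$}
The function $p\,\Gamma(Y)$ is positively homogeneous of degree one in $\nabla V$,
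and
\[
 \big|\nabla_x\big(p\,\Gamma(Y)\big)\big|
 \le\big(\|\Gamma\|_\infty+\|\Gamma'\|_\infty\big)\,|\nabla^2V|\,.
\]
As $\Gamma'$ is Lipschitz, $g$ is locally Lipschitz and $\partial_{\alpha\alpha}g$
and $\cL_\kappa g$ are locally bounded, also near the critical points of $V$. Put
$\sigma:=D\,\Gamma'$. We have $\partial_\alpha Y=\tau^\bot\cdot\nabla V/p$,
$(\partial_\alpha Y)^2=1-Y^2$ and $\partial_{\alpha\alpha}Y=-Y$. Differentiating
\eqref{weight}, we find
\begin{equation}\label{formula}
 \frac{\cL_\kappa g}{p\,g}\le\big(\beta-1-\sigma(Y)\big)Y
 +(1-Y^2)\Big(\sigma'(Y)-\frac pD\,\sigma(Y)\big(1-\sigma(Y)\big)\Big)+\beta\kappa+r\,,
\end{equation}
where $r:=2(\|\Gamma\|_\infty+\|\Gamma'\|_\infty)|\nabla^2V|/p$ tends to $0$ at
infinity by \textbf{(H5)}.

\step{3}{The two choices of $\beta$ and $\Gamma$}
We claim that there are $\eta,\kappa_1>0$ and a ball, independent of
$\kappa\le\kappa_1$, outside which
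\begin{equation}\label{outside}
 \cL_\kappa g\le-\eta\,p\,g\,.
\end{equation}
For the choice \eqref{profile}, $\sigma=\frac12+bY$ and $\sigma(1-\sigma)\ge3/16$.
Where $p\ge16Db$, the right side of \eqref{formula} is at most
\[
 -bY^2+(1-Y^2)(b-3b)+\tfrac32\kappa+r\le-b+\tfrac32\kappa+r\,.
\]
So \eqref{outside} holds with $\kappa_1=b/3$ and $\eta=b/4$.

The rest of this step serves only to cover the exact norm of \cite[Section 3]{BHM}.
There $p\to\infty$, and $\sigma$ is continuous, equal to $(1-3\kappa)/4$ on
$[-1,-\eps_0]$, equal to $3(1+\kappa)/4$ on $[\eps_0,1]$ and affine in between, with
\[
 \eps_0=\frac{1+9\kappa}{2+6\kappa}\,,\qquad
 \beta=\frac34+\frac{(1+9\kappa)(7+3\kappa)}{8(1+11\kappa+6\kappa^2)}\,.
\]
The value $\Gamma(-1)$, which is left free in \cite{BHM}, is any fixed positive
number. For $\kappa\le\kappa_1:=1/100$ we have $\frac32\le\beta\le\frac{13}8$,
$\frac12\le\eps_0\le\frac34$, $\frac15\le\sigma\le\frac45$ and $0\le\sigma'\le1$. If
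$|Y|>\eps_0$, the first term in \eqref{formula} is at most $-1/16$ and the second is
non-positive. If $|Y|\le\eps_0$, the first term is bounded and the second tends
uniformly to $-\infty$ as $p\to\infty$. So \eqref{outside} holds with $\eta=1/32$.

\step{4}{Conclusion}
Let $c:=8Db\eta$. By Step 1 and \eqref{outside}, there is a ball $B$ outside which
$\cL_\kappa g\le-2cg$. By \eqref{ratio} we can enlarge $B$ so that also $pe^V\le cg$
outside $B$. The left side of \eqref{lyap} is then non-positive outside $B$, and it
suffices to take
\[
 K:=\sup_{0\le\kappa\le\kappa_1}
 \big\|e^{-V}(|\cL_\kappa g|+cg)+p\big\|_{L^\infty(B\times\Sone)}<\infty\,.
 \tag*{$\square$}
\]

\section{Existence and uniqueness of the stationary state}\label{sec:exuni}

\subsection{Construction of the semigroup}

By a solution we mean a distributional solution that is continuous in time with
values in $L^2_{\mathrm{loc}}$. The next lemma is routine and does not use the
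previous sections.

\begin{lemma}\label{lem:cauchy}
Let $V\in C^2(\RR^2)$, $0\le\kappa\le1$ and $T>0$, and let $\fin(x,\alpha)$ and
$J(t,x,\alpha)$ be square integrable with compact support. Then
$\partial_tf=\opL_\kappa f+\partial_\alpha J$, $f(0)=\fin$, has exactly one solution
on $[0,T]$. It has compact support and constant mass, $\partial_\alpha f\in L^2$, and
\eqref{energy} holds for every locally Lipschitz $W(x,\alpha)$ with
$\partial_{\alpha\alpha}W$ locally bounded. If $J=0$ and $\fin\ge0$, then $f\ge0$.
\end{lemma}

\begin{proof}
Let $v:=\tau+\kappa e_1$. For $H_0,H\in L^2$, consider
\begin{equation}\label{free}
 (\partial_t+v\cdot\nabla_x-D\,\partial_{\alpha\alpha})f=H_0+\partial_\alpha H\,.
\end{equation}
The Fourier transform in $x$ turns this into a family of heat equations on $\Sone$
with the imaginary potential $i\xi\cdot v$, which drops out of the energy estimate.
So for $\fin\in L^2$ there is a unique solution in $C([0,T];L^2)$, and
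$\partial_\alpha f\in L^2$. If $H_0=0$, then
$\|f(t)\|_{L^2}^2\le\|\fin\|_{L^2}^2+\frac1{2D}\int_0^t\|H\|_{L^2}^2$.
Mollification in $x$ commutes with the left side of \eqref{free}, and this justifies
the chain rule
\[
 (\partial_t+v\cdot\nabla_x)f^2=2fH_0+2\partial_\alpha\big(f(D\partial_\alpha f+H)\big)
 -2\partial_\alpha f\,(D\partial_\alpha f+H)\,,
\]
as well as its analogue for $\min\{f,0\}^2$.

Any solution of the equation in the lemma, multiplied by a cut-off in $x$, solves an
equation of type \eqref{free}. It therefore obeys the chain rule locally, with
$H_0=0$ and $H=(\tau^\bot\cdot\nabla V)f+J$. Test with $(R-2t-|x-x_0|)_+$ and use
$|v|\le2$ and Gr\"onwall's lemma. This shows that $f$ vanishes in the cone
$|x-x_0|<R-2t$ if $J$ vanishes in it and $\fin$ vanishes on its base. Hence solutions
are unique and propagate with speed at most $2$.

For existence, cut off $\nabla V$ outside a ball containing the $2T$-neighbourhood of
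the supports of the data, and solve by Picard iteration on $H$. The cone argument
applies to the truncated equation as well, so its solution solves the original one.
Testing the chain rule with $W$ and integrating by parts in $\alpha$ gives
\eqref{energy}. Testing the equation with $1$ gives conservation of mass, and
Gr\"onwall's lemma for $\int\min\{f,0\}^2\,\rd\nu$ gives positivity.
\end{proof}

Let $0\le\kappa\le\kappa_1$ and $\zeta\ge1$. Inequality \eqref{drift} uses neither
the zero mass nor the smallness of $\zeta\kappa$, so
$\|f(t)\|_\kappa^2\le e^{\zeta\kappa Kt}\|\fin\|_\kappa^2$ for all compactly supported
data. By density, the solution map extends to a $C_0$-semigroup $S_\kappa(t)$ on
$L^2(\rd\mu_\kappa)$ that preserves mass and positivity. Its orbits solve
\eqref{kinetic}, and by the uniqueness in Lemma~\ref{lem:cauchy} there are no other
solutions with data in this space.

\subsection{Proof of Theorem \ref{thm:main}}

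Suppose first that $\zeta\kappa\le\kappa_0$. By density,
Proposition~\ref{prop:contraction} holds for every $h\in L^2(\rd\mu_\kappa)$ of zero
mass. Iterating it gives
\begin{equation}\label{zeromass}
 \|S_\kappa(t)h\|_\kappa\le\sqrt2\;2^{-\lfloor t/T\rfloor}\|h\|_\kappa
 \le3\,e^{-\lambda t}\|h\|_\kappa\,,\qquad\lambda:=c/11\,.
\end{equation}
The non-negative functions of unit mass form a non-empty closed subset of
$L^2(\rd\mu_\kappa)$, on which $S_\kappa(T)$ is a contraction. Let $F_\kappa$ be its
unique fixed point there. For any $t\ge0$, the function $S_\kappa(t)F_\kappa$ is also
a fixed point in this set, so it equals $F_\kappa$. Thus $F_\kappa$ is stationary.
Taking $h=\fin-M_fF_\kappa$ in \eqref{zeromass} gives \eqref{decay} with $C=3$. In
turn, \eqref{decay} shows that there is no other stationary state of unit mass.

Now let $\kappa\le\kappa_0<\zeta\kappa$. If $g\equiv0$, then $\zeta$ plays no role.
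Otherwise \eqref{growth} gives
\[
 \kappa_0\,g\le\frac{\kappa_0}{\zeta\kappa}\,m\le e^V+\kappa_0\,g
 \le\Big(1+\frac{a_0}{\kappa_0}\Big)\kappa_0\,g\,.
\]
The weight $e^V+\kappa_0g$ corresponds to $\zeta=\kappa_0/\kappa\ge1$, which we have
just treated. So \eqref{decay} holds with the same $\lambda$ and with
$C=3(1+a_0/\kappa_0)^{1/2}$.\hfill$\square$

\section{Concluding remarks}

The argument uses only the conclusion of Theorem~\ref{thm:rest}, so any better rate
for the belt at rest carries over. Suppose that
$\|S_0(t)h\|_0\le C_0e^{-\lambda_0t}\|h\|_0$ on zero-mass data, for some constants
$C_0,\lambda_0>0$, and that $\nabla V$ is bounded or $|\nabla V|\to\infty$. By
\eqref{outside}, inequality \eqref{lyap} then holds for every $c$, with $K$ depending
on $c$. Take $c=3\lambda_0$. For any $T$, and for $\zeta\kappa$ small depending on
$T$, the steps of Section~\ref{sec:contraction} give
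\[
 N(T)\le(1+48C_0^2)\,e^{-2\lambda_0T}+4A\kappa T^3/D\,.
\]
Choosing $T$ large and then $\kappa$ small, we see that every $\lambda<\lambda_0$ is
admissible in \eqref{decay} for a slow enough belt, with $C$ depending on $\lambda$.
This is the lower bound in the continuity of the optimal rate at $\kappa=0$, which is
mentioned without proof in \cite[Section 5]{BHM}.

Like the proof in \cite{BHM}, ours is perturbative. We have not optimised
\eqref{kappa0}, and we make no claim about faster belts.

\appendix
\section{The belt at rest}\label{sec:rest}

We prove Theorem~\ref{thm:rest}. Nothing here is new: the argument is a variant of
\cite{DKMS,DMS}, with the elliptic estimate taken from Bochner's formula as in
\cite{BFLS}. In this appendix $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to
$L^2(e^{-V}\rd\nu)$, and $\Delta_V:=\Delta-\nabla V\cdot\nabla$.

\step{1}{An elliptic estimate}
For $\varphi\in C_c^\infty(\RR^2)$ let $P=\|\nabla\varphi\|$,
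$X=\|p\,\nabla\varphi\|$ and $Z=\|\nabla^2\varphi\|$. Integration by parts and
\textbf{(H4)} give
\begin{align*}
 X^2&=\int\big(\Delta V|\nabla\varphi|^2+2\nabla^2\varphi(\nabla V,\nabla\varphi)\big)
 e^{-V}\rd x\le2c_1P(P+X)+2XZ\,,\\
 Z^2&=\|\Delta_V\varphi\|^2-\int\nabla^2V(\nabla\varphi,\nabla\varphi)\,e^{-V}\rd x
 \le\|\Delta_V\varphi\|^2+c_1P(P+X)\,.
\end{align*}
By Young's inequality, $X+Z\le C(c_1)(P+\|\Delta_V\varphi\|)$. This extends to the
domain of $\Delta_V$, because $C_c^\infty$ is a core. (Indeed, if $\|\psi\|<\infty$
and $\Delta_V\psi=\psi$, then $\psi\in H^2_{\mathrm{loc}}$, and testing with
$\chi^2\psi$ gives $\|\chi\psi\|\le\|\psi\nabla\chi\|$ for all cut-offs $\chi$, so
$\psi=0$.) By \textbf{(H3)}, if $\|\rho\|<\infty$ and $\langle\rho,1\rangle=0$, then
$-\Delta_V\varphi=\rho$ has a unique solution of zero mean in $H^1(e^{-V}\rd x)$. It
satisfies
\begin{equation}\label{elliptic}
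 \|\nabla\varphi\|\le\Lambda^{-1/2}\|\rho\|\,,\qquad
 \|\nabla^2\varphi\|+\|p\,\nabla\varphi\|\le C_V\|\rho\|\,,
\end{equation}
with $C_V:=C(c_1)(1+\Lambda^{-1/2})$.

\step{2}{Decay}
By density we may assume that $h$ has compact support. Write
$u:=e^VS_0(t)h=\rho+u^\bot$, where $\rho$ is the average of $u$ over $\alpha$. Then
$\langle\rho,1\rangle=0$. By \eqref{energy} and the Poincar\'e inequality on $\Sone$,
$\frac{\rd}{\rd t}\|u\|^2\le-2D\|u^\bot\|^2$. With $\varphi$ as in Step 1, set
\[
 I:=\langle u,\tau\cdot\nabla\varphi\rangle=\langle u^\bot,\tau\cdot\nabla\varphi\rangle\,,
 \qquad\text{so that}\qquad|I|\le\tfrac12\Lambda^{-1/2}\|u\|^2\,.
\]
For $\psi=\psi(x)$, the equation gives
$\frac{\rd}{\rd t}\langle\nabla\varphi,\nabla\psi\rangle
=\frac{\rd}{\rd t}\langle\rho,\psi\rangle=\langle u^\bot,\tau\cdot\nabla\psi\rangle$.
Hence $\nabla\varphi$ is $C^1$ in time and $\|\partial_t\nabla\varphi\|\le\|u^\bot\|$.
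Testing the equation with $\tau\cdot\nabla\varphi$, we get
\[
 I'=\langle u^\bot,\tau\cdot\partial_t\nabla\varphi\rangle
 +\big\langle u,\ \nabla^2\varphi(\tau,\tau)
 -(\tau^\bot\cdot\nabla V)(\tau^\bot\cdot\nabla\varphi)
 -D\,\tau\cdot\nabla\varphi\big\rangle\,.
\]
The function paired with $u$ has $\alpha$-average
$\frac12\Delta_V\varphi=-\frac12\rho$. By \eqref{elliptic}, its norm is at most
$C_*\|\rho\|$, where $C_*:=C_V+D\Lambda^{-1/2}$. Therefore
\[
 I'\le\|u^\bot\|^2-\tfrac12\|\rho\|^2+C_*\|u^\bot\|\,\|\rho\|
 \le(1+C_*^2)\|u^\bot\|^2-\tfrac14\|\rho\|^2\,.
\]
Let $\eps:=\min\{\Lambda^{1/2},D/(1+C_*^2)\}$ and $E:=\|u\|^2+\eps I$. Then
$\frac12\|u\|^2\le E\le\frac32\|u\|^2$ and
$E'\le-\frac\eps4\|u\|^2\le-\frac\eps6E$. Since $\|u(t)\|=\|S_0(t)h\|_0$, this proves
Theorem~\ref{thm:rest} with $\lambda_0=\eps/12$.\hfill$\square$

\end{document}
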